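\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\St}{\mathbb S}
\newcommand{\Vi}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sW}{\mathsf W}
\newcommand{\dB}{\dot B}
\newcommand{\dD}{\dot\Delta}
\newcommand{\dS}{\dot S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\al}{\alpha}
\newcommand{\pr}{\partial}
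\newcommand{\nb}{\nabla}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Compressible Navier--Stokes equations: a short proof]{A short proof of the
Fang--Zhang--Zi theorem on global solutions to the isentropic compressible
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Zhang and Zi constructed global solutions to the isentropic compressible
Navier--Stokes equations in $\R^N$, $N\ge2$, for a class of data in which the
potential part of the velocity may be arbitrarily large in
$\dot B^{N/2-1}_{2,1}$. We give a short proof of their theorem for the whole
range of exponents. Keeping the viscous damping in the Strichartz estimate
yields critical $L^1$ and $L^2$ bounds in time, after which one product law
handles the nonlinear terms. Uniqueness comes from an energy identity that is
the same in every dimension, and the extra hypothesis previously needed for
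$N=2$ is removed.
\end{abstract}
\maketitle

\section{Introduction}

The density $\rho>0$ and the velocity $u$ of a viscous isentropic fluid in
$\R^N$, $N\ge2$, satisfy
\begin{equation}\label{CNS}
\begin{cases}
\pr_t\rho+\dv(\rho u)=0,\\
\pr_t(\rho u)+\dv(\rho u\otimes u)+\nb P(\rho)=\cA u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
where $\cA=\mu\Delta+(\lambda+\mu)\nb\dv$. The viscosities are constants with
$\mu>0$ and $2\mu+N\lambda\ge0$, so that $\lambda+\mu\ge0$ and
$\nu:=\lambda+2\mu>0$. The pressure $P$ is smooth. We study solutions tending
to $(1,0)$ at infinity, normalize $P'(1)=1$, and write $b=\rho-1$.

Local smooth solutions go back to Nash \cite{Nash}, global ones near
equilibrium to Matsumura and Nishida \cite{MN}, and global weak solutions with
large data to Lions \cite{Lions}. The theory in scaling invariant spaces starts
with Danchin \cite{D00}, who treated small data $(b_0,u_0)$ in
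\begin{equation}\label{Dspace}
\big(\dB^{\frac N2-1}_{2,1}\cap\dB^{\frac N2}_{2,1}\big)\times\dB^{\frac N2-1}_{2,1}.
\end{equation}
Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot
\cite{Ha} allowed the high frequencies to be measured in $L^p$, but kept the
low frequencies small in $\dB^{N/2-1}_{2,1}$. Fang, Zhang and Zi \cite{FZZ}
weakened this last condition by means of the dispersion of sound waves, a tool
from the study of the low Mach number limit \cite{DG,D02,DH}. Dispersion was
later used by Fujii \cite{Fu} for large data at small Mach number, and by Guo,
Song and Yang \cite{GSY} and Chen and Guo \cite{CG} to widen the range of $p$.
These later results require $u_0$ to belong to a critical Besov space, which
the data of \cite{FZZ} need not do.

Our purpose is to give a short proof of the main theorem of \cite{FZZ}. Let
$\Q=-\nb(-\Delta)^{-1}\dv$ and $\Pe=\Id-\Q$ be the projectors on potential and
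divergence free fields. Let $f_L=\sum_{j\le0}\dD_jf$ and
$f_H=\sum_{j\ge1}\dD_jf$ (see Section \ref{S2}). The data space $\cE_0$
consists of the pairs $(b_0,u_0)\in\mathcal S'_h\times\mathcal S'_h$ for which
\[
\|(b_0,u_0)\|_{\cE_0}:=\|(b_{0L},\Q u_{0L})\|_{\dB^{\frac N2-1+\al}_{2,1}}
+\|b_{0H}\|_{\dB^{\frac N2}_{2,1}}+\|\Q u_{0H}\|_{\dB^{\frac N2-1}_{2,1}}
+\|\Pe u_0\|_{\dB^{\frac Np-1}_{p,1}}<\infty.
\]
The solution spaces are also those of \cite{FZZ}.

\begin{defn}
The space $\cE^{\frac N2,\al}_p(T)$ is defined by the conditions
\begin{gather*}
(b_L,\Q u_L)\in\widetilde C_T(\dB^{\frac N2-1+\al}_{2,1})\cap
L^1_T(\dB^{\frac N2+1+\al}_{2,1})\cap
\widetilde L^{1/\al}_T(\dB^{\frac Np-1+2\al}_{p,1}),\\
b_H\in\widetilde C_T(\dB^{\frac N2}_{2,1})\cap L^1_T(\dB^{\frac N2}_{2,1}),\qquad
\Q u_H\in\widetilde C_T(\dB^{\frac N2-1}_{2,1})\cap L^1_T(\dB^{\frac N2+1}_{2,1}),\\
\Pe u\in\widetilde C_T(\dB^{\frac Np-1}_{p,1})\cap L^1_T(\dB^{\frac Np+1}_{p,1}),
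\end{gather*}
and Danchin's space $\cE^{\frac N2}(T)$ by
\[
(b_L,u)\in\widetilde C_T(\dB^{\frac N2-1}_{2,1})\cap L^1_T(\dB^{\frac N2+1}_{2,1}),\qquad
b_H\in\widetilde C_T(\dB^{\frac N2}_{2,1})\cap L^1_T(\dB^{\frac N2}_{2,1}).
\]
Each is normed by the sum of the norms listed. We omit $T$ when $T=\infty$.
\end{defn}

\begin{thm}\label{thm1}
Fix $p$ and $\al$ such that
\begin{equation}\label{pal}
\begin{cases}
2<p<4&\text{if }N=2,\\
2<p\le4&\text{if }N=3,\\
2<p\le\frac{2N}{N-2}&\text{if }N\ge4,
\end{cases}
\qquad\quad
0<\al\le\frac{N-1}2\Big(\frac12-\frac1p\Big).
\end{equation}
There are $c_0,C_0>0$, depending only on $N,\mu,\lambda$ and on the fixed
$p,\al,P$, with the following property. If $\|(\rho_0-1,u_0)\|_{\cE_0}\le c_0$,
then \eqref{CNS} has a global solution with $(\rho-1,u)\in\cE^{\frac N2,\al}_p$
and
\begin{equation}\label{bound}
\|(\rho-1,u)\|_{\cE^{\frac N2,\al}_p}+\|\nb u\|_{L^1(\R_+;\dB^{\frac Np}_{p,1})}
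\le C_0\|(\rho_0-1,u_0)\|_{\cE_0}.
\end{equation}
For every $T>0$, it is the only solution on $[0,T]$ with these data and with
$(\rho-1,u)\in\cE^{\frac N2,\al}_p(T)$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{FZZ} with two additions. The second term in
\eqref{bound} is not estimated there, and for $N=2$ uniqueness is proved there
only if $\Pe u_0\in\dB^0_{2,1}$.
\end{rem}

The same estimates give the second theorem of \cite{FZZ}.

\begin{thm}\label{thm2}
The constant $c_0$ can be chosen so that, if $(\rho_0-1,u_0)$ also belongs to
the space \eqref{Dspace}, with a norm of any size, then
$(\rho-1,u)\in\cE^{\frac N2}$. The solution is unique in this class.
\end{thm}

\begin{rem}
The quantity assumed small in \cite[Theorem 1.2]{FZZ} dominates the $\cE_0$
norm, and each $\al$ allowed there satisfies \eqref{pal} for some $p$. So that
result is contained in Theorem \ref{thm2}. A typical example, from \cite{FZZ},
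is $\rho_0=1$, $u_0=l^{-\beta}\nb(\phi(l\,\cdot))$ with $0\ne\phi\in\mathcal S$
and $0<\beta<\al$. As $l\to0$, its norm is of order $l^{-\beta}$ in
\eqref{Dspace} and $O(l^{\al-\beta})$ in $\cE_0$.
\end{rem}

We now describe the proof and its sources. With $I(b)=b/(1+b)$ and
$K(b)=P'(1+b)/(1+b)-1$, the system reads
\begin{equation}\label{bu}
\begin{cases}
\pr_tb+\dv u=f:=-u\cdot\nb b-b\dv u,\\
\pr_tu-\cA u+\nb b=g:=-u\cdot\nb u-K(b)\nb b-I(b)\cA u.
\end{cases}
\end{equation}
As in \cite{FZZ}, we combine energy and Strichartz estimates. There the latter
are used only with the time exponent $1/\al>2$. The low frequencies of
$(b,\Q u)$ then lack the critical $L^1$ and $L^2$ bounds in time, and each
nonlinear term needs its own decomposition. This takes eight lemmas and a long
appendix, and is followed by separate uniqueness proofs for $N\ge3$ and $N=2$.
We replace this analysis by three observations.

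\smallskip\noindent{\bf(i)} A sound wave of frequency $2^j\le1$ is damped at
the rate $4^j$. By H\"older's inequality in time, the Strichartz estimate then
gives a critical bound for every time exponent in $[1,1/\al]$. In particular,
$(b,u)\in L^2(\dB^{N/p}_{p,1})$ and $\nb u\in L^1(\dB^{N/p}_{p,1})$. This is an
elementary case of the heat--wave estimates studied in \cite{GSY,CG}, and we
claim no novelty for the linear bound itself.

\smallskip\noindent{\bf(ii)} Multiplication by $\dB^{N/p}_{p,1}$ preserves the
mixed space in which $g$ has to be estimated, although that space measures
$\Pe g$ in $L^p$ and $\Q g$ in $L^2$. By (i), every nonlinear term is a product
of this kind. The gain of integrability from $L^p\times L^p$ to $L^2$ behind
this fact is classical \cite{CD,CMZ,DH}, and commutators of the projectors with
paraproducts are already used in \cite{FZZ}. For the high frequencies of the
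density we use the effective flux of Hoff \cite{Hoff95}, in the manner of
Haspot \cite{Ha}.

\smallskip\noindent{\bf(iii)} Uniqueness needs no Besov estimates. We compare
two solutions in Lagrangian coordinates, following \cite{Hoff06,D14,DFP}.
Testing with the difference of the velocities would call for a bound such as
$\sqrt t\,\nb u\in L^2_T(L^\infty)$. We test with its primitive in time
instead, as in the classical uniqueness proof for linear wave equations
\cite[\S7.2.2]{Ev}. Then $\nb u\in L^1_T(L^\infty)$ is enough.

\smallskip
Apart from the Strichartz estimate for the wave equation, only textbook facts
are quoted. No result of \cite{FZZ} and no local well-posedness theorem is used.

Section \ref{S2} proves the product law and Section \ref{S3} the linear
estimates. The a priori bound is derived in Section \ref{S4}. Theorems
\ref{thm1} and \ref{thm2} are proved in Sections \ref{S5} and \ref{S6}.

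\bigbreak\noindent{\bf Notation.}
\begin{enumerate}
\item $A\ls B$ means $A\le CB$, where $C$ depends only on
$N,\mu,\lambda,p,\al,P$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$,
and $\Lambda=\sqrt{-\Delta}$.
\item $\nb u=(\pr_ku^i)_{ik}$ and
$\St(G)=\mu G+(\lambda+\mu)(\operatorname{tr}G)\Id$, so that
$\cA u=\dv\St(\nb u)$.
\item $p^*$ is defined by $1/p+1/p^*=1/2$. Condition \eqref{pal} is assumed
throughout. It implies
\begin{equation}\label{exp}
\max(p,N)\le p^*,\qquad p\le4,\qquad p<2N,\qquad\al<1/2.
\end{equation}
\end{enumerate}

\section{The functional tool box}\label{S2}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le3/4$ and to $0$ for
$|\xi|\ge4/3$. Set $\dS_j=\chi(2^{-j}D)$, $\dD_j=\dS_{j+1}-\dS_j$ and
$v_j=\dD_jv$. The space $\mathcal S'_h$ consists of the tempered distributions
$v$ with $\|\dS_jv\|_\infty\to0$ as $j\to-\infty$. For such $v$,
\[
\|v\|_{\dB^s_{q,1}}=\sum_{j\in\Z}2^{js}\|v_j\|_q,\qquad
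\|v\|_{\widetilde L^r_T(\dB^s_{q,1})}=\sum_{j\in\Z}2^{js}\|v_j\|_{L^r_T(L^q)}.
\]
The second norm dominates that of $L^r_T(\dB^s_{q,1})$, with equality if $r=1$.
Adding continuity in time to $\widetilde L^\infty_T$ gives $\widetilde C_T$.
We abbreviate
\[
\sM=\dB^{\frac Np}_{p,1},\qquad\sB=\dB^{\frac Np-1}_{p,1},\qquad
\|v\|_{\sW}=\sum_{j\in\Z}w_j\|v_j\|_2,\quad w_j=2^{j(\frac N2-1)}\min(1,2^{j\al}).
\]

We use freely Bernstein's inequalities and their consequences
$\dB^{N/2}_{2,1}\hookrightarrow\sM\hookrightarrow L^\infty$ and
$\dB^{N/2-1}_{2,1}\hookrightarrow\sB\cap\sW\cap L^N$; see
\cite[Chapter 2]{BCD}. They also give
\begin{equation}\label{low}
\|\dS_kv\|_q\ls\sum_{j<k}2^{j(1-\frac Nq)}2^{j(\frac Np-1)}\|v_j\|_p
\ls2^{k(1-\frac Nq)}\|v\|_{\sB}\qquad\text{if }q\ge\max(p,N).
\end{equation}
By \cite[Theorem 2.61]{BCD}, a smooth function $F$ with $F(0)=0$ satisfies
\begin{equation}\label{comp}
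\|F(b)\|_{\sM}\le C_F\|b\|_{\sM}\qquad\text{if }\|b\|_\infty\le1/2.
\end{equation}

In the rest of this section $\Pi$ is $\Id$ or $\Q$, the function $a\in\sM$ is
scalar, and $v\in\sB$ is a vector field if $\Pi=\Q$. We prove the estimates for
$v$ with finitely many nonzero blocks. They extend by density, which also
defines the product $av$.

\begin{lem}\label{lem-R}
The remainder $R_j(a,v)=\Pi\dD_j(av)-(\dS_{j-2}a)\,\Pi v_j$ satisfies
\begin{align}
\sum_j2^{j(\frac N2-1)}\|R_j(a,v)\|_2&\ls\|a\|_{\sM}\|v\|_{\sB},\label{R0}\\
\sum_j2^{j\frac N2}\|R_j(a,v)\|_2&\ls\|\nb a\|_{\sM}\|v\|_{\dB^{\frac N2-1}_{2,1}}.\label{R1}
\end{align}
\end{lem}

\begin{proof}
Write $a=\dS_{j-2}a+\sum_{k\ge j-2}a_k$ and
$\widetilde v_j=\sum_{|i-j|\le2}v_i$. Inspection of the Fourier supports gives
\[
R_j(a,v)=[\Pi\dD_j,\dS_{j-2}a]\,\widetilde v_j
+\sum_{k\ge j-2}\Pi\dD_j(a_k\,\dS_{k+5}v).
\]
The operator $\Pi\dD_j$ is the convolution with $2^{jN}\kappa(2^j\cdot)$ for
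some $\kappa\in\mathcal S$. By the mean value formula and H\"older's
inequality, the $L^2$ norm of the commutator is therefore bounded by a constant
times either of
\[
2^{-j}\|\dS_{j-2}\nb a\|_{p^*}\|\widetilde v_j\|_p
\ls2^{-j\frac N{p^*}}\|a\|_{\sM}\|\widetilde v_j\|_p,
\qquad\quad 2^{-j}\|\nb a\|_\infty\|\widetilde v_j\|_2 .
\]
Here we used \eqref{low} with $q=p^*$. As $N/2-N/p^*=N/p$, the first bound is
the one needed for \eqref{R0}. The second is the one needed for \eqref{R1}.

For the sum over $k$, take $q=\max(p,N)$ and $1/s=1/p+1/q$. By \eqref{exp},
$1\le s\le2$ and $\epsilon:=N/s-1=\min(N/p,2N/p-1)>0$. For $\theta\in\{0,1\}$,
Bernstein's inequality from $L^s$ to $L^2$ and \eqref{low} yield
\[
2^{j(\frac N2-1+\theta)}\|\Pi\dD_j(a_k\dS_{k+5}v)\|_2
\ls2^{j(\epsilon+\theta)}\|a_k\|_p\|\dS_{k+5}v\|_q
\ls2^{(j-k)(\epsilon+\theta)}\,2^{k(\frac Np+\theta)}\|a_k\|_p\|v\|_{\sB}.
\]
Sum over $j\le k+2$, then over $k$. The choice $\theta=0$ completes
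\eqref{R0}, and $\theta=1$ completes \eqref{R1}.
\end{proof}

\begin{coro}\label{coro}
Put $\|v\|_\Pi=\|v\|_{\sB}+\|\Pi v\|_{\sW}$. Then
\begin{equation}\label{prod}
\|av\|_\Pi\ls\|a\|_{\sM}\|v\|_\Pi .
\end{equation}
The same inequality holds with the norm of $\sB$, or of $\dB^{N/2-1}_{2,1}$, in
place of $\|\cdot\|_\Pi$.
\end{coro}

\begin{proof}
For $q\in\{2,p\}$ we have
$\|\Pi\dD_j(av)\|_q\ls\|a\|_\infty\|\Pi v_j\|_q+\|R_j(a,v)\|_q$. Both
$w_j\|R_j\|_2$ and, by Bernstein's inequality, $2^{j(N/p-1)}\|R_j\|_p$ are
$\ls2^{j(N/2-1)}\|R_j\|_2$. It remains to sum over $j$ with the relevant weight
and to apply \eqref{R0}, with $\Pi=\Id$ for the two Besov norms.
\end{proof}

\section{Preliminaries}\label{S3}

We recall two linear estimates. For $\kappa\in\{\mu,\nu\}$ and $q\in\{2,p\}$,
Duhamel's formula and \cite[Lemma 2.4]{BCD} give
\begin{equation}\label{heat}
\|v_j\|_{L^\infty_T(L^q)}+4^j\|v_j\|_{L^1_T(L^q)}
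\ls\|v_j(0)\|_q+\|(\pr_t-\kappa\Delta)v_j\|_{L^1_T(L^q)}.
\end{equation}
The second is the Strichartz estimate, away from its endpoint.

\begin{prop}[\cite{GV,KT}]\label{Str}
Let $2<r,q<\infty$ and $\frac1r\le\frac{N-1}2(\frac12-\frac1q)$. Then
\[
\|e^{it\Lambda}\phi_j\|_{L^r(\R;L^q)}
\le C_{N,r,q}\,2^{j(\frac N2-\frac Nq-\frac1r)}\|\phi_j\|_2,\qquad j\in\Z.
\]
\end{prop}

By \eqref{pal} and \eqref{exp}, this applies to $(r,q)=(1/\al,p)$. The next
lemma contains all that we need about the acoustic system.

\begin{lem}\label{lem-lin}
Let $(b,d)$ be a real solution on $[0,T]$ of
\begin{equation}\label{bd}
\pr_tb+\Lambda d=\mathbf f,\qquad\pr_td-\nu\Delta d-\Lambda b=\mathbf g.
\end{equation}
Set $z=\nu d-\Lambda^{-1}b$ and
$D_j=\|(b_j,d_j)(0)\|_2+\|(\mathbf f_j,\mathbf g_j)\|_{L^1_T(L^2)}$. Then,
uniformly in $T$,
\begin{align}
\|(b_j,d_j)\|_{L^\infty_T(L^2)}+\min(1,4^j)\|(b_j,d_j)\|_{L^1_T(L^2)}&\ls D_j,
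&&j\in\Z,\label{L1}\\
4^j\|z_j\|_{L^1_T(L^2)}&\ls D_j,&&j\ge1,\label{L2}\\
2^{j(\frac Np-1+\frac2r)}\|(b_j,d_j)\|_{L^r_T(L^p)}&\ls w_jD_j,
&&j\le0,\ \ 1\le r\le1/\al.\label{L3}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\mathbf f=\mathbf g=0$. With $k=|\xi|$, the usual Lyapunov
function
$\mathcal L=|\hat b|^2+|\hat d|^2-\frac{2\delta k}{1+k^2}\operatorname{Re}(\hat b\bar{\hat d})$
obeys
\[
\tfrac12\pr_t\mathcal L=-\nu k^2|\hat d|^2-\frac{\delta k^2}{1+k^2}
\Big(|\hat b|^2-|\hat d|^2-\nu k\operatorname{Re}(\hat b\bar{\hat d})\Big).
\]
Use $2\nu k|\hat b||\hat d|\le|\hat b|^2+\nu^2k^2|\hat d|^2$ and fix
$\delta=\delta(\nu)>0$ small. Then $\mathcal L$ is comparable to
$|\hat b|^2+|\hat d|^2$, and $\pr_t\mathcal L\le-c\min(1,k^2)\mathcal L$.
Plancherel's theorem and Duhamel's formula now give \eqref{L1} in general.

Next, $\pr_tz-\nu\Delta z=\nu\mathbf g+d-\Lambda^{-1}\mathbf f$. So \eqref{L2}
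follows from \eqref{heat} and \eqref{L1}.

Finally, let $j\le0$. The function $U=b_j+id_j$ solves
\[
\pr_tU-i\Lambda U+4^jU=G:=\mathbf f_j+i\mathbf g_j+i\nu\Delta d_j+4^jU,
\]
and $\|U(0)\|_2+\|G\|_{L^1_T(L^2)}\ls D_j$ by \eqref{L1}. For
$1\le r\le1/\al$, H\"older's inequality in time and Proposition \ref{Str} give
\[
\|e^{-4^jt}e^{it\Lambda}\phi_j\|_{L^r(\R_+;L^p)}
\ls4^{-j(\frac1r-\al)}\|e^{it\Lambda}\phi_j\|_{L^{1/\al}(\R;L^p)}
\ls2^{j(\frac N2-\frac Np-\frac2r+\al)}\|\phi_j\|_2 .
\]
Inserting this in Duhamel's formula for $U$, and using Minkowski's inequality,
we obtain \eqref{L3}.
\end{proof}

\section{A priori estimates}\label{S4}

Given $(b,u)$, let $d=\Lambda^{-1}\dv u$, so that $\Q u=-\nb\Lambda^{-1}d$.
Define $X=X_L+X_S+X_H+X_P$, where
\begin{align*}
X_L(T)&=\sum_{j\le0}w_j\Big(\|(b_j,d_j)\|_{L^\infty_T(L^2)}
+4^j\|(b_j,d_j)\|_{L^1_T(L^2)}\Big),\\
X_S(T)&=\sum_{j\le0}\ \sum_{r\in\{1,1/\al\}}
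2^{j(\frac Np-1+\frac2r)}\|(b_j,d_j)\|_{L^r_T(L^p)},\\
X_H(T)&=\sum_{j\ge1}w_j\Big(\|(2^jb_j,d_j)\|_{L^\infty_T(L^2)}
+\|(2^jb_j,4^jd_j)\|_{L^1_T(L^2)}\Big),\\
X_P(T)&=\|\Pe u\|_{\widetilde L^\infty_T(\sB)}
+\|\Pe u\|_{L^1_T(\dB^{\frac Np+1}_{p,1})}.
\end{align*}
Then $X(T)$ dominates the norm of $\cE^{\frac N2,\al}_p(T)$, and $X(0)$ is
equivalent to $\|(b,u)(0)\|_{\cE_0}$. Interpolating each block in time, we find
\begin{gather}
\|b\|_{L^\infty_T(\dB^{\frac N2}_{2,1})}+\|(b,u)\|_{L^2_T(\sM)}
+\|\nb u\|_{L^1_T(\sM)}\ls X(T),\label{XM}\\
\|\nb b\|_{L^\infty_T(\sW)}+\|\nb(b,\Q u)\|_{L^2_T(\sW)}
+\|\nb^2\Q u\|_{L^1_T(\sW)}\ls X(T).\label{XW}
\end{gather}
In the last two terms of \eqref{XM}, the low frequencies of $(b,\Q u)$ are
controlled by $X_S$, because $1<2<1/\al$. Their high frequencies are controlled
by $X_H$ and Bernstein's inequality.

\subsection{Nonlinear estimates}

\begin{lem}\label{lem-nl}
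If $X(T)<\infty$ and $|b|\le1/2$ on $[0,T]\times\R^N$, then the terms $f,g$ of
\eqref{bu} satisfy
\[
\|f\|_{L^1_T(\sB\cap\sW)}+\|\nb(b\dv u)\|_{L^1_T(\sW)}
+\|g\|_{L^1_T(\sB)}+\|\Q g\|_{L^1_T(\sW)}\ls X(T)^2.
\]
\end{lem}

\begin{proof}
Each term is a sum of products $av$ from the following table.
\[
\begin{array}{c|cc|cc|cc}
&\multicolumn{2}{c|}{f\ \ (\Pi=\Id)}
&\multicolumn{2}{c|}{\nb(b\dv u)\ \ (\Pi=\Id)}
&\multicolumn{2}{c}{g\ \ (\Pi=\Q)}\\ \hline
a&u^k&b&\dv u&b&u^k,\ K(b)&I(b)\\
v&\pr_kb&\dv u&\nb b&\nb\dv u&\pr_ku,\ \nb b&\cA u\\
r&2&2&1&\infty&2&\infty
\end{array}
\]
Recall that $\dv u=\dv\Q u$ and $\Q\cA u=\nu\Delta\Q u$. By \eqref{XM},
\eqref{XW} and \eqref{comp}, in every column the norm of $\|a\|_{\sM}$ in
$L^r(0,T)$ and the norm of $\|v\|_\Pi$ in $L^{r'}(0,T)$ are $\ls X(T)$, where
$1/r+1/r'=1$. Now apply \eqref{prod}.
\end{proof}

\subsection{Estimates of $X(T)$}

We work directly with a Friedrichs approximation. Let $J_n$ be the Fourier
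multiplier whose symbol is the indicator of
$\{2^{-n}<\max_k|\xi_k|\le2^n\}$. It is an orthogonal projector on $L^2$. Its
symbol is a difference of indicators of cubes, so by M.~Riesz's theorem it is
bounded on $L^p$, and hence on $\cE_0$, uniformly in $n$. Consider
\begin{equation}\label{app}
\pr_tb+\dv u=J_nf,\qquad\pr_tu-\cA u+\nb b=J_ng.
\end{equation}

\begin{prop}\label{prop-X}
There is $C_1\ge1$, independent of $n$ and $T$, such that every solution
$(b,u)\in C^1([0,T];J_n\cE_0)$ of \eqref{app} with $|b|\le1/2$ satisfies
\[
X(T)\le C_1\big(X(0)+X(T)^2\big).
\]
\end{prop}

\begin{proof}
Put $\Gamma=X(0)+X(T)^2$. The pair $(b,d)$ solves \eqref{bd} with
$\mathbf f=J_nf$ and $\mathbf g=J_n\Lambda^{-1}\dv\Q g$. By Lemma \ref{lem-nl},
the numbers $D_j$ of Lemma \ref{lem-lin} satisfy $\sum_jw_jD_j\ls\Gamma$.

\smallskip\noindent{\bf Step (I): Low frequencies.}
Inequalities \eqref{L1} and \eqref{L3} give $X_L(T)+X_S(T)\ls\Gamma$.

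\smallskip\noindent{\bf Step (II): High frequencies.}
Let $j\ge1$. Since $\nu\Lambda d=b+\Lambda z$, the first equation of
\eqref{app} gives
\[
\pr_tb_j+\nu^{-1}b_j=-\nu^{-1}\Lambda z_j
-J_n\Big(\dS_{j-2}u\cdot\nb b_j+\sum_kR_j(u^k,\pr_kb)+\dD_j(b\dv u)\Big),
\]
where $R_j$ is taken with $\Pi=\Id$. Take the $L^2$ product with $b_j=J_nb_j$,
integrate the transport term by parts, and integrate in time. This yields
\begin{multline*}
\|b_j\|_{L^\infty_T(L^2)}+\|b_j\|_{L^1_T(L^2)}\ls\|b_j(0)\|_2\\
+\int_0^T\Big(2^j\|z_j\|_2+\|\nb u\|_\infty\|b_j\|_2
+\sum_k\|R_j(u^k,\pr_kb)\|_2+\|\dD_j(b\dv u)\|_2\Big)dt.
\end{multline*}
Multiply by $2^jw_j=2^{jN/2}$ and sum over $j\ge1$. The four terms of the
integral contribute $\ls\Gamma$, respectively by \eqref{L2}, by \eqref{XM}, by
\eqref{R1} and \eqref{XM}, and by Lemma \ref{lem-nl}. This bounds the part of
$X_H$ that involves $b$. For $d$, use \eqref{L1}, \eqref{L2} and
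$4^j\|d_j\|_2\ls4^j\|z_j\|_2+2^j\|b_j\|_2$. Thus $X_H(T)\ls\Gamma$.

\smallskip\noindent{\bf Step (III): The divergence free part.}
We have $(\pr_t-\mu\Delta)\Pe u=J_n\Pe g$. So \eqref{heat} and Lemma
\ref{lem-nl} give $X_P(T)\ls\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S5}

\subsection{Global existence}\label{S51}\

\smallskip\noindent{\bf Step (I): Approximate solutions.}
On the Banach space $J_n\cE_0$, the norm is equivalent to
$\|(b,\Q u)\|_2+\|\Pe u\|_p$. Since $p\le4$, it controls every derivative of
$(b,u)$ in $L^4\cap L^\infty$. Hence $(b,u)\mapsto(f,g)$, with values in $L^2$,
is Lipschitz on bounded subsets of $J_n\cE_0$ on which $|b|\le3/4$. As $J_n$
maps $L^2$ into $J_n\cE_0$, system \eqref{app} is an ordinary differential
equation in $J_n\cE_0$.

Let $(b^n,u^n)$ be its maximal solution with data $J_n(b_0,u_0)$, and let
$X^n(T)$ be the corresponding functional. It is continuous in $T$, because only
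finitely many blocks are nonzero. Choose $C_2$ such that
\[
X^n(0)\le C_2\|(b_0,u_0)\|_{\cE_0},\qquad
\|b^n\|_{L^\infty_T(L^\infty)}\le C_2X^n(T),
\]
and put $\delta=C_1C_2\|(b_0,u_0)\|_{\cE_0}$. We may assume $\delta>0$. Take
$c_0$ so small that $6C_2\delta\le1$ and $9C_1\delta\le1$. As long as
$X^n(T)\le3\delta$, we have $|b^n|\le1/2$, and Proposition \ref{prop-X} gives
$X^n(T)\le2\delta$. By continuity this bound holds on the whole interval of
existence. The solution is therefore global, and
\begin{equation}\label{unif}
X^n(\infty)\le2\delta,\qquad|b^n|\le1/2.
\end{equation}

\smallskip\noindent{\bf Step (II): Compactness.}
Fix $T<\infty$. By \eqref{unif} and \eqref{XM}, the following sequences are
bounded:
\begin{equation}\label{leb}
u^n\text{ in }L^2_T(L^\infty),\quad\nb u^n\text{ in }L^1_T(L^\infty),\quad
\nb b^n\text{ in }L^\infty_T(L^N),\quad\dv u^n\text{ in }L^2_T(L^N).
\end{equation}
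For the last one, use $X_L$ and $X_H$ to bound $d^n$ in
$L^2_T(\dB^{N/2}_{2,1})$. Moreover,
\begin{align}
\|\dS_k(b^n,u^n)\|_{L^\infty_T(L^\infty)}&\ls2^{k(1-\al)},&&k\le0,\label{tail0}\\
\|(\Id-\dS_k)(b^n,u^n)\|_{L^2_T(L^p)}+\|(\Id-\dS_k)\nb u^n\|_{L^1_T(L^p)}
&\ls2^{-kN/p},&&k\ge0.\label{tail1}
\end{align}
For fixed $k$, each space derivative of $\dS_k(b^n,u^n)$ is bounded in
$L^\infty_T(L^\infty)$. Its time derivative is bounded in $L^1_T(L^\infty)$, by
\eqref{app}, Lemma \ref{lem-nl} and \eqref{low}. By Rellich's theorem, these
sequences are relatively compact in $L^2_{\rm loc}([0,T]\times\R^N)$. In view
of \eqref{tail1}, a diagonal subsequence satisfies, for every $T$,
\[
(b^n,u^n)\to(b,u)\ \text{ in }L^2_T(L^2_{\rm loc}),\qquad
\nb u^n\to\nb u\ \text{ in }L^1_T(L^2_{\rm loc}).
\]
By lower semicontinuity and \eqref{tail0}, the limit takes values in
$\mathcal S'_h$ and satisfies \eqref{unif} and \eqref{leb}.

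\smallskip\noindent{\bf Step (III): The limit is a solution.}
We have $f=-\dv(bu)$ and
\begin{equation}\label{gdiv}
g=u\dv u+\St(\nb u)\nb I(b)-K(b)\nb b-\dv\big(u\otimes u+I(b)\St(\nb u)\big).
\end{equation}
For the limit, this identity follows by truncating the dyadic series of $u$.
Along the subsequence, each product in these formulas has one factor converging
strongly and the other converging weakly-$*$ in the dual space, locally in $x$.
By \eqref{leb}, all the products are bounded in $L^1_T(L^N+L^\infty)$. So
$f^n\to f$ and $g^n\to g$ when tested against $\theta(t)\phi(x)$, with
$\theta\in L^\infty(0,T)$ and $\phi\in\mathcal S$.

Since $J_n\dD_j=\dD_j$ for large $n$, the limit satisfies every dyadic block of
\eqref{bu}, in time-integrated form and with the data $\dD_j(b_0,u_0)$. Lemma
\ref{lem-nl} applies to $(b,u)$. It shows that $(b_j,d_j)$ is continuous in
time with values in $L^2$, and $\Pe u_j$ with values in $L^p$, and it allows us
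to sum the equations over $j$. The $\widetilde L^\infty$ bounds in
$X(\infty)$ make the dyadic series converge uniformly in time. Hence
$(b,u)\in\cE^{\frac N2,\al}_p$ solves \eqref{bu}, and \eqref{bound} follows from
\eqref{unif} and \eqref{XM}.

Finally, \eqref{leb} and the mass equation give $\nb\rho\in L^\infty_T(L^N)$ and
$\pr_t\rho\in L^2_T(L^N)$. After mollification we may therefore test the
velocity equation, written with \eqref{gdiv}, against $\rho\psi$ for
$\psi\in C_c^\infty$. The result is the momentum equation in \eqref{CNS}.

\subsection{Uniqueness}

Let $T<\infty$ and $(b,u)\in\cE^{\frac N2,\al}_p(T)$. By Bernstein's
inequalities, $b$ is bounded and
\begin{equation}\label{class}
u\in L^2_T(L^\infty)\cap L^1_T(C^1_b).
\end{equation}
Also $b\in C([0,T];\sM)$ and $u\in C([0,T];\sB+L^\infty)$, so $\rho u$ is
continuous with values in $\mathcal S'$ by Corollary \ref{coro}. The uniqueness
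in Theorem \ref{thm1} is thus a special case of the next statement.

\begin{prop}\label{prop-uni}
Let $\rho_0$ be bounded and bounded away from zero. Let $(\rho_i,u_i)$,
$i=1,2$, satisfy the two equations of \eqref{CNS} in
$\mathcal D'((0,T)\times\R^N)$, with $\rho_i$ bounded and $u_i$ as in
\eqref{class}. If $(\rho_i,\rho_iu_i)(t)$ has the same limit $(\rho_0,m_0)$ in
$\mathcal D'$ as $t\to0$ for $i=1,2$, then the two solutions coincide.
\end{prop}

\begin{proof}
In this proof the constants may depend on the two solutions.

\smallskip\noindent{\bf Step (I): Lagrangian coordinates.}
Let $\Phi_i(t,y)$ be the flow of $u_i$, and set
$v_i=\pr_t\Phi_i=u_i\circ\Phi_i$ and $F_i=\nb\Phi_i$. Each $\Phi_i(t)$ is a
$C^1$ diffeomorphism, and $\pr_tF_i=\nb v_i=((\nb u_i)\circ\Phi_i)F_i$. So the
$F_i$ stay in a compact set of matrices with positive determinant.

Let $0<\tau<T$. Let $\phi$ be defined on $[0,\tau]\times\R^N$, with compact
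support, $\phi(\tau)=0$, $\nb\phi\in L^\infty$ and
$\pr_t\phi\in L^2_\tau(L^\infty)$. Then $\psi_i=\phi\circ\Phi_i^{-1}$ has the
same properties, and
\[
\psi_i(0)=\phi(0),\qquad
(\pr_t\psi_i+u_i\cdot\nb\psi_i)\circ\Phi_i=\pr_t\phi,\qquad
(\nb\psi_i)\circ\Phi_i=\nb\phi\,F_i^{-1}.
\]
Mollify $\psi_i$ in $x$, use it as a test function, and remove the
mollification. The mass equation gives $(\rho_i\circ\Phi_i)\det F_i=\rho_0$. In
the momentum equation, the term containing $m_0$ does not depend on $i$, and it
cancels if we subtract before removing the mollification. With
$\eta=\Phi_1-\Phi_2$, we obtain
\begin{equation}\label{weak}
\int_0^\tau\!\!\int\rho_0\,\pr_t\eta\cdot\pr_t\phi\,dy\,dt
=\int_0^\tau\!\!\int(\Sigma_1-\Sigma_2):\nb\phi\,dy\,dt,
\end{equation}
where
\begin{gather*}
\Sigma_i=\Vi(F_i)\nb v_i-P(\rho_0/\det F_i)\,(\det F_i)\,F_i^{-\top},\\
\Vi(F)G:G'=(\det F)\,\St(GF^{-1}):(G'F^{-1}).
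\end{gather*}
The bilinear form $\Vi:=\Vi(F_1)$ is bounded and symmetric. As
$\lambda+\mu\ge0$, it satisfies $\Vi G:G\ge c|G|^2$ with $c>0$. Since
$F_1-F_2=\nb\eta$, and smooth functions are Lipschitz on compact sets,
\begin{equation}\label{E}
\Sigma_1-\Sigma_2=\Vi\,\pr_t\nb\eta+E,\qquad
|E|\le\gamma(t)|\nb\eta|,\qquad|\pr_t\Vi|\le\gamma(t),
\end{equation}
with $\gamma=C(1+\|\nb u_1\|_\infty+\|\nb u_2\|_\infty)\in L^1(0,T)$.

\smallskip\noindent{\bf Step (II): The energy identity.}
Let $t_0\ge0$ be the largest time such that $\eta=0$ on $[0,t_0]$. Suppose that
$t_0<T$, and let $t_0<\tau<\min(T,t_0+1)$. We take in \eqref{weak}
\[
\phi=\omega\zeta,\qquad\omega(y)=e^{-\sqrt{1+|y|^2}},\qquad
\zeta(t)=\eta(\tau)-\eta(t).
\]
This is allowed, by a cut-off in $y$ and dominated convergence. Note that
$|\nb\omega|\le\omega$, that $\pr_t\zeta=-\pr_t\eta$, and that both integrands
in \eqref{weak} vanish for $t<t_0$. Put
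\[
\Theta=\tfrac12\omega\nb\zeta+\zeta\otimes\nb\omega,\qquad e=\Vi\nb\zeta:\Theta.
\]
Then $e(\tau)=0$ and, by the symmetry of $\Vi$,
\[
\pr_te=\Vi\,\pr_t\nb\zeta:\nb\phi+(\pr_t\Vi)\nb\zeta:\Theta
+\Vi\nb\zeta:(\pr_t\zeta\otimes\nb\omega).
\]
So \eqref{weak} becomes
\begin{multline}\label{energy}
\int_{t_0}^\tau\!\!\int\rho_0\,\omega|\pr_t\eta|^2\,dy\,dt+\int e(t_0)\,dy\\
=-\int_{t_0}^\tau\!\!\int\Big((\pr_t\Vi)\nb\zeta:\Theta
+\Vi\nb\zeta:(\pr_t\zeta\otimes\nb\omega)+E:\nb\phi\Big)dy\,dt.
\end{multline}
Let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dy)$. The quantity
\[
D(\tau)^2=\sup_{t_0\le t\le\tau}\|\nb\eta(t)\|_\omega^2
+\int_{t_0}^\tau\|\pr_t\eta\|_\omega^2\,dt
\]
is finite by \eqref{class}. On $[t_0,\tau]$ we have
\[
\|\nb\zeta\|_\omega\le2D(\tau),\qquad
\|\zeta\|_\omega\le\int_{t_0}^\tau\|\pr_t\zeta\|_\omega\,dt
\le(\tau-t_0)^{1/2}D(\tau).
\]
Since $\zeta(t_0)=\eta(\tau)$, it follows that
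\[
\int e(t_0)\,dy\ge\tfrac c2\|\nb\eta(\tau)\|_\omega^2-C(\tau-t_0)^{1/2}D(\tau)^2.
\]
Using \eqref{E} on the right of \eqref{energy}, we arrive at
\[
\|\nb\eta(\tau)\|_\omega^2+\int_{t_0}^\tau\|\pr_t\eta\|_\omega^2\,dt
\le C\Big((\tau-t_0)^{1/2}+\int_{t_0}^\tau\gamma\,dt\Big)D(\tau)^2 .
\]
The right side is nondecreasing in $\tau$, so twice the right side bounds
$D(\tau)^2$. Hence $D(\tau)=0$ for $\tau$ close to $t_0$, which contradicts the
definition of $t_0$. Therefore $\Phi_1=\Phi_2$. This gives $u_1=u_2$, and then
$\rho_1=\rho_2$ by Step (I).
\end{proof}

This completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{S6}

We return to the solutions of \eqref{app} and drop the index $n$. Let
$U_j=(b_j,u_j)$ for $j\le0$ and $U_j=\Pe u_j$ for $j\ge1$, and set
\[
Z(T)=\sum_j2^{j(\frac N2-1)}\Big(\|U_j\|_{L^\infty_T(L^2)}
+4^j\|U_j\|_{L^1_T(L^2)}\Big).
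\]
This is finite for $T<\infty$, because $\Pe u$ now solves a heat equation with
data and source in $J_nL^2$. The sum $Z+X$ controls the norm of
$\cE^{\frac N2}(T)$. Hence it controls $\nb(b,u)$ in
$L^2_T(\dB^{N/2-1}_{2,1})$ and $\nb^2u$ in $L^1_T(\dB^{N/2-1}_{2,1})$. Apply
Corollary \ref{coro} in $\dB^{N/2-1}_{2,1}$ to the products listed for $f$ and
$g$ in the proof of Lemma \ref{lem-nl}. With \eqref{L1}, and \eqref{heat} for
$q=2$, this gives
\[
Z(T)\ls\|(b_0,u_0)\|_{\dB^{\frac N2-1}_{2,1}}
+\|(f,g)\|_{L^1_T(\dB^{\frac N2-1}_{2,1})}
\ls\|(b_0,u_0)\|_{\dB^{\frac N2-1}_{2,1}}+X(T)\big(Z(T)+X(T)\big).
\]
By \eqref{unif}, $Z(T)$ is bounded independently of $n$ and $T$ if $c_0$ is
small enough. The bound passes to the limit, and continuity in time follows as
in Section \ref{S51}. Uniqueness follows from Theorem \ref{thm1}, since
$\cE^{\frac N2}(T)\subset\cE^{\frac N2,\al}_p(T)$.\qed

\begin{thebibliography}{99}

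\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343,
Springer, 2011.

\bibitem{CD} F. Charve and R. Danchin, A global existence result for the
compressible Navier--Stokes equations in the critical $L^p$ framework,
\emph{Arch. Ration. Mech. Anal.} 198 (2010), 233--271.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for
compressible Navier--Stokes equations with highly oscillating initial velocity,
\emph{Comm. Pure Appl. Math.} 63 (2010), 1173--1224.

\bibitem{CG} R. Chen and Z. Guo, Heat-wave semigroup estimates and the
compressible Navier--Stokes equations, arXiv:2611.22127.

\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible
Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{D02} R. Danchin, Zero Mach number limit in critical spaces for
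compressible Navier--Stokes equations, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 35
(2002), 27--75.

\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible
Navier--Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014), 753--791.

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, A well-posedness result for
viscous compressible fluids with only bounded density, \emph{Anal. PDE} 13
(2020), 275--316.

\bibitem{DH} R. Danchin and L. He, The incompressible limit in $L^p$ type
critical spaces, \emph{Math. Ann.} 366 (2016), 1365--1402.

\bibitem{DG} B. Desjardins and E. Grenier, Low Mach number limit of viscous
compressible flows in the whole space, \emph{Proc. R. Soc. Lond. A} 455 (1999),
2271--2279.

\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer.
Math. Soc., 2010.

\bibitem{FZZ} D. Fang, T. Zhang and R. Zi, Global solutions to the isentropic
compressible Navier--Stokes equations with a class of large initial data,
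\emph{SIAM J. Math. Anal.} 50 (2018), 4983--5026. Theorem numbers refer to
arXiv:1608.06447.

\bibitem{Fu} M. Fujii, Low Mach number limit of the global solution to the
compressible Navier--Stokes system for large data in the critical Besov space,
arXiv:2210.08743.

\bibitem{GV} J. Ginibre and G. Velo, Generalized Strichartz inequalities for
the wave equation, \emph{J. Funct. Anal.} 133 (1995), 50--68.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang, Global well-posedness for the 3D
compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.

\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces
for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011),
427--460.

\bibitem{Hoff95} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.

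\bibitem{Hoff06} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes
equations of multidimensional, compressible flow, \emph{SIAM J. Math. Anal.} 37
(2006), 1742--1760.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J.
Math.} 120 (1998), 955--980.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol. 2: Compressible Models}, Oxford Univ. Press, 1998.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the
equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto
Univ.} 20 (1980), 67--104.

\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations
diff\'erentielles d'un fluide g\'en\'eral, \emph{Bull. Soc. Math. France} 90
(1962), 487--497.

\end{thebibliography}
\end{document}
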